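\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}
\sloppy

\begin{center}
\textbf{The varieties of algebras in which nilpotency is characterized\\ by invertible Leibniz-derivations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

By a theorem of Moens, the nilpotent finite-dimensional Lie algebras of characteristic zero are exactly those with an invertible Leibniz-derivation. We determine all varieties of algebras and of superalgebras for which this theorem is true. They are the varieties in which nilpotent ideals annihilate minimal ideals, and which do not contain the two-dimensional algebra with $e^2=f$, $f^2=e$, $ef=fe=0$. The second condition is needed only for Leibniz-derivations of order three. We then settle the question for every class named in Problem 1 of Kaygorodov and Popov. The theorem holds for binary Lie, Novikov and bicommutative algebras and for alternative, Lie and Malcev superalgebras. It fails for right-symmetric algebras and Jordan superalgebras.

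\medskip

{\bf Keywords:} Leibniz-derivation, variety of algebras, nilpotent algebra, binary Lie algebra, superalgebra.

\section{Introduction}

An invertible derivation is a strong restriction on a finite-dimensional Lie algebra of characteristic zero: Jacobson \cite{Jac} showed that it forces nilpotency. The converse is false \cite{DL}. Bajo \cite{Baj} extended Jacobson's theorem to maps that satisfy the Leibniz rule only on products of three elements. Moens \cite{Moens} allowed products of any fixed length $n$, called such maps Leibniz-derivations of order $n$, and obtained a criterion: a Lie algebra is nilpotent exactly when it has an invertible Leibniz-derivation.

This criterion was then transferred to other varieties one at a time. Fialowski, Khudoyberdiyev and Omirov \cite{FKO} treated Leibniz algebras. Kaygorodov and Popov treated alternative algebras in \cite{KP1}, and Malcev, Jordan, $(-1,1)$-, Zinbiel and Malcev-admissible noncommutative Jordan algebras in \cite{KP}. Recently Hao and Chen \cite{HC} showed that in these results the Leibniz-derivation may be replaced by a local one. The main proofs in \cite{KP} rest on the radical and the semisimple algebras of the variety at hand. Some hypothesis on the variety is needed, since Dorofeev's right alternative algebra \cite{Dor} is not nilpotent and has an invertible derivation \cite{KP}. Problem 1 of \cite{KP} asks whether Moens' theorem holds for binary Lie, Novikov, right-symmetric, bicommutative ``and other'' algebras, and for alternative, Jordan, Lie, Malcev ``and other'' superalgebras.

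In this article we answer the question for all varieties at once. Consider the following condition on a variety $\V$ of algebras or superalgebras:
\begin{itemize}
\item[(N)] \emph{in every finite-dimensional algebra of $\V$, one has $IM=MI=0$ for each nilpotent ideal $I$ and each minimal ideal $M$.}
\end{itemize}
Let $E$ be the algebra with basis $e,f$ and multiplication
$$e^2=f,\qquad f^2=e,\qquad ef=fe=0$$
(the split two-dimensional para-Hurwitz algebra). Our main result, Theorem \ref{main}, states that \emph{Moens' theorem holds in $\V$ if and only if $\V$ satisfies {\rm(N)} and $E\notin\V$}. More precisely, for each $n\neq3$, invertible Leibniz-derivations of order $n$ force nilpotency in $\V$ if and only if (N) holds. In particular, (N) is equivalent to Jacobson's theorem, and Jacobson's theorem implies its analogue for every order $n\geq4$. Order three is a true exception, and $E$ is the only additional obstruction.

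Condition (N) does not mention derivations and is often immediate from the identities. For instance, it holds when products of ideals are ideals; see Towers \cite[Lemma 2.4]{Tow}. The proof of the main theorem uses no structure theory.

For Malcev and Jordan algebras, \cite{KP} assumes the Leibniz rule only on left-normed products. We also extend the results in this stronger form: the first to binary Lie algebras, and the second to any single arrangement of brackets and any characteristic not dividing $2(n-1)$.

Section 2 contains definitions and three lemmas. In Section 3 we relate (N) to gradings with zero identity component. Section 4 proves the main theorem, Section 5 deals with particular varieties, and Section 6 collects remarks.

All algebras are finite-dimensional. Except in Theorem \ref{power}, the ground field $F$ has characteristic zero.

\section{Preliminaries}

A \emph{variety} is a class of algebras, or of superalgebras, defined by multilinear (graded) identities. We treat the two cases together. For superalgebras, all subalgebras, ideals and bimodules are graded, all chosen bases and spanning sets are homogeneous, and $E$ is purely even.

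\begin{Def}[\cite{KP}]
Let $f$ be an arrangement of brackets on a product of length $n\geq2$. A linear map $d$ on an algebra $A$ is an \emph{$f$-Leibniz-derivation} if
$$d([a_1,\dots,a_n]_f)=\sum_{i=1}^n[a_1,\dots,d(a_i),\dots,a_n]_f\qquad(a_i\in A).$$
It is a \emph{left Leibniz-derivation} if this holds for the arrangement $(\dots(a_1a_2)\dots)a_n$, and a \emph{Leibniz-derivation of order $n$} if it holds for all arrangements of length $n$.
\end{Def}

On a superalgebra $d$ may be even, or odd with the usual signs. The square of an invertible odd Leibniz-derivation is an invertible even one of the same order, so we consider only even maps.

Let $A^k$ be the span of all products of $k$ elements. If $A^k=0$ with $k\ge 2$, then the identity map is an invertible Leibniz-derivation of order $k$. So only one implication in Moens' theorem needs proof. A derivation is a Leibniz-derivation of every order.

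We write $T_x$ for either of the multiplications $L_x,R_x$; different occurrences may stand for different choices. A \emph{word of length $k\geq0$} is an operator $T_{x_1}\cdots T_{x_k}$. The words of positive length span the multiplication algebra $M(A)$, which is nilpotent if and only if $A$ is. A subset $U$, or a single element, \emph{acts nilpotently} on a bimodule if all sufficiently long words with $x_i\in U$ vanish on it. An ideal of $A$ is nilpotent if and only if it acts nilpotently on $A$. Put
$$\N(A)=\{a\in A: L_a,R_a\in\Rad M(A)\}.$$
By the standard properties of the radical, the following are equivalent:
\begin{itemize}
\item $a\in\N(A)$;
\item $a$ annihilates all chief factors of $A$;
\item $a$ annihilates all factors of some chain of ideals from $A$ to $0$;
\item $\tr(T_aW)=0$ for all words $W$.
\end{itemize}
Passing to quotients, we see that (N) says that $I\subseteq\N(A)$ for every nilpotent ideal $I$ of every $A\in\V$.

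Suppose that $B$ is a subalgebra of $A\in\V$, that $M\subseteq A$ is a subspace with $BM+MB\subseteq M$, and that $K$ is an ideal of $B$ annihilating $M$. Then the split null extension $(B/K)\ltimes M$ lies in $\V$, because it is a quotient of the subalgebra $B+\varepsilon M$ of $A\otimes F[\varepsilon]/(\varepsilon^2)$.

We may and do assume that $F$ is algebraically closed. Indeed, an algebra over $\overline F$ with a given map or ideal is defined over a finite extension of $F$, and this form is a finite-dimensional $F$-algebra. Extension and restriction of scalars do not affect nilpotency or invertibility. Nor do they affect the inclusion $I\subseteq\N(A)$, which means that all words with sufficiently many letters from $I$ vanish.

\begin{Lem}\label{weights}
Let $d$ be an invertible Leibniz-derivation of order $n$ of $A$. There is a decomposition $A=\bigoplus_{i\in\mathbb Z\setminus\{0\}}A_i$ such that the map acting as $i$ on $A_i$ is again a Leibniz-derivation of order $n$. Each of the subspaces $A_+=\sum_{i>0}A_i$ and $A_-=\sum_{i<0}A_i$ acts nilpotently on $A$. The same holds for left Leibniz-derivations of anticommutative algebras.
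\end{Lem}

\begin{proof}
The generalized eigenspaces of $d$ satisfy
\begin{equation}\label{eig}
[A_{\alpha_1},\dots,A_{\alpha_n}]_f\subseteq A_{\alpha_1+\dots+\alpha_n}
\end{equation}
whenever $d$ is an $f$-Leibniz-derivation. Choose a $\mathbb Q$-linear map $F\to\mathbb Q$ taking every eigenvalue to a nonzero integer, and group the eigenspaces by its values. A word of length $n-1$ with letters from $A_+$ strictly raises the index $i$, and one with letters from $A_-$ strictly lowers it.
\end{proof}

\begin{Lem}\label{inv}
The subspace $\N(A)$ is invariant under every Leibniz-derivation $d$ of $A$.
\end{Lem}

\begin{proof}
Let $d$ have order $n$, and let $a\in\N(A)$. Suppose that the length of $T_aW$ is divisible by $n-1$. Then $[d,T_aW]$ is $T_{d(a)}W$ plus a sum of words beginning with $T_a$, and so $\tr(T_{d(a)}W)=0$. Now let $W$ be arbitrary. By what we have shown, all positive powers of $(T_{d(a)}W)^{n-1}$ have trace zero. Hence $T_{d(a)}W$ is nilpotent and has trace zero.
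\end{proof}

\begin{Lem}\label{step}
Let $\V$ satisfy {\rm(N)} and let $B\ltimes M\in\V$. Suppose that $B^2$ acts nilpotently on $B$ and on $M$, and that $B$ is spanned by elements acting nilpotently on $B$ and on $M$. Then $B$ acts nilpotently on $M$.
\end{Lem}

\begin{proof}
Put $C=B\ltimes M$. The ideal $I=B^2+M$ is nilpotent, so $I\subseteq\N(C)$. If $x$ is one of the spanning elements, then $Fx+I$ is an ideal, because $C^2\subseteq I$. It acts nilpotently on $C$, because $x$ does and the multiplications by $I$ lie in $\Rad M(C)$. By (N), $x\in\N(C)$. Thus $\N(C)=C$, and $C$ is nilpotent.
\end{proof}

\section{Nilpotent ideals and gradings}

The necessity of (N) comes from the following degeneration. We give a subalgebra weights as negative as possible and pass to the associated graded algebra.

\begin{Lem}\label{degen}
Let $\V$ be any variety and $A\in\V$. Let $S$ be a subalgebra that acts nilpotently on $A$ and is not contained in $\N(A)$. Then $\V$ contains a non-nilpotent $\mathbb Z$-graded algebra $C$ with $\dim C=\dim A$ and $C\neq C_0$. If $S$ is an ideal, we can have $C_0=0$.

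If $A$ is graded by a finite abelian group $G$ and $S$ is graded, then $C$ has a $G$-grading, compatible with its $\mathbb Z$-grading, whose components have the same dimensions as those of $A$.
\end{Lem}

\begin{proof}
All bases below are $G$-homogeneous. A \emph{weighted basis} is a basis $(e_i)$ of $A$, with structure constants $c_{ij}^k$, together with real numbers $\nu_i$ such that
\begin{equation}\label{filt}
c_{ij}^k\neq0\quad\Longrightarrow\quad\nu_k\leq\nu_i+\nu_j.
\end{equation}
Equivalently, the subspaces $A(s)=\langle e_i:\nu_i\leq s\rangle$ form a filtration of the algebra $A$. The associated graded algebra $C$ keeps those $c_{ij}^k$ for which $\nu_k=\nu_i+\nu_j$. It satisfies the multilinear identities of $A$, so $C\in\V$. Call a weighted basis \emph{$t$-admissible} if $A=A(1)$ and $S\subseteq A(-t)$.

\emph{Admissible bases exist for small $t>0$.} Let $S^r=0$. Put $U_0=A$ and $U_{j+1}=SU_j+U_jS+S$, so that $U_h=S$ for some $h\geq1$. Take a basis adapted to the chain
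$$U_0\supseteq\dots\supseteq U_h=S\supseteq S^2\supseteq\dots\supseteq S^r=0.$$
Give weight $1-jrt$ to the basis vectors in $U_j\setminus U_{j+1}$, and weight $-kt$ to those in $S^k\setminus S^{k+1}$, where $0<t\leq1/(2hr)$. Condition \eqref{filt} holds for two factors outside $S$, since their weights are at least $1/2$. It holds for two factors in $S$, since $S^kS^l\subseteq S^{k+l}$. If one factor is in $U_j\setminus U_{j+1}$ and the other is in $S$, then the sum of their weights is at least $1-(j+1)rt$, and the product lies in $U_{j+1}\subseteq A(1-(j+1)rt)$.

\emph{There is a largest admissible $t$.} Choose $z\in S$ and a word $W$, of length $l$ say, with $\tr(T_zW)\neq0$. For a $t$-admissible basis, $T_zW$ maps $A(s)$ into $A(s+l-t)$. As $T_zW$ is not nilpotent, $t\leq l$.

For a fixed basis, the admissible pairs $(\nu,t)$ form a polyhedron. This polyhedron depends only on which $c_{ij}^k$ are nonzero and on which coordinates vanish identically on $S$. So only finitely many polyhedra occur, and the set of admissible $t$ is a finite union of their projections. It is therefore closed, and it has a maximum $t_0>0$.

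\emph{For a $t_0$-admissible basis, $C$ is not nilpotent.} Suppose it is. The powers $C^k$ are graded. After changing the basis within each span of vectors of equal weight, we may thus assume that it is adapted to $C\supseteq C^2\supseteq\cdots$. Put $l_i=\max\{k:e_i\in C^k\}\geq1$ and $\nu_i'=\nu_i-\eta l_i$, with $\eta>0$. If $c_{ij}^k\neq0$ and $\nu_k=\nu_i+\nu_j$, then $l_k\geq l_i+l_j$, and so $\nu'_k\leq\nu'_i+\nu'_j$. The strict inequalities in \eqref{filt} survive if $\eta$ is small. We obtain a $(t_0+\eta)$-admissible basis, which is impossible.

Some weight is negative, because $S\neq0$. If $S$ is an ideal, choose a basis adapted both to $S$ and to a $t_0$-admissible filtration, and raise the weights of all basis vectors outside $S$ to $1$. Condition \eqref{filt} persists if $e_k\in S$. If $e_k\notin S$, then also $e_i,e_j\notin S$, and it reads $1\leq2$. So the new weighted basis is $t_0$-admissible and has no zero weight.

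Finally, a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ taking the nonzero weights to nonzero integers turns the grading of $C$ into a $\mathbb Z$-grading.
\end{proof}

The next observation replaces the classification of simple algebras.

\begin{Lem}\label{even}
Let $B=B^2$ be a $\mathbb Z$-graded algebra with $B\neq B_0$. Then some proper subalgebra of $B$, which is a sum of components $B_i$, does not act nilpotently on $B$.
\end{Lem}

\begin{proof}
Dividing the degrees by their greatest common divisor, we may assume that $B''=\sum_iB_{2i+1}$ is nonzero. Put $B'=\sum_iB_{2i}$. From $B=B^2$ we get $B''=B'B''+B''B'$.
\end{proof}

\begin{proposition}\label{Z}
Let $\V$ satisfy {\rm(N)} and let $A\in\V$. Let $B$ be a subalgebra with a $\mathbb Z$-grading such that $B_0=0$ and every homogeneous element of $B$ acts nilpotently on $A$. Then $B$ acts nilpotently on $A$.
\end{proposition}

\begin{proof}
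Let $B\neq0$. By induction on $\dim B$, every proper graded subalgebra of $B$ acts nilpotently on $A$. By Lemma \ref{even}, $B\neq B^2$. Hence $B^2$ acts nilpotently on $A$, and Lemma \ref{step} applies to $B\ltimes A$.
\end{proof}

Order three leads to $\mathbb Z_3$-gradings with zero identity component, that is, to decompositions $A=A_1\oplus A_2$ with
$$A_1A_2=A_2A_1=0,\qquad A_1^2\subseteq A_2,\qquad A_2^2\subseteq A_1.$$
The algebra $E$ is an example.

\begin{proposition}\label{Z3}
Let $\V$ satisfy {\rm(N)} and let $E\notin\V$. Then every $A\in\V$ having a $\mathbb Z_3$-grading with zero identity component is nilpotent.
\end{proposition}

\begin{proof}
We show by induction on $\dim B$, for all such $A$ simultaneously, that every graded subalgebra $B$ acts nilpotently on $A$. For homogeneous $x$ we have $T_xT_x=0$. So if $B\neq B^2$, the claim follows from the induction hypothesis and Lemma \ref{step}.

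Suppose that $B=B^2\neq0$. A proper graded quotient of $B$ equals its square and is nilpotent by induction, so it is zero. Hence $B$ has no nonzero proper graded ideals. The annihilator of $B$ and $(\Rad M(B))B$ are proper ideals. They are invariant under all automorphisms, and therefore graded. So both vanish, and $\N(B)=0$.

Assume that $x^2=0$ for some nonzero homogeneous $x\in B$. Apply Lemma \ref{degen} to the subalgebra $S=Fx$ of $B$. We get a non-nilpotent $C\in\V$ of the same dimension as $B$. It has a $\mathbb Z_3$-grading with zero identity component and a compatible nontrivial $\mathbb Z$-grading. By the case already treated, $C=C^2$. Now Lemma \ref{even} contradicts the induction hypothesis.

Thus $x^2\neq0$ for all nonzero homogeneous $x\in B$. In the super case, the even part of $B$ contains these squares, and we replace $B$ by it. Then $B_1\neq0$, and $x\mapsto(x^2)^2$ defines a morphism of degree $4$ from the projective space $\mathbb P(B_1)=\mathbb P^r$ to itself. Such a morphism has a fixed point, since its graph has intersection number $1+4+\dots+4^r$ with the diagonal. After rescaling, we find $0\neq e\in B_1$ with $(e^2)^2=e$. Then $e$ and $f=e^2$ span a copy of $E$, a contradiction.
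\end{proof}

\section{Moens' theorem for an arbitrary variety}

\begin{proposition}\label{suff}
Let $\V$ satisfy {\rm(N)} and let $n\geq3$. If $n=3$, assume also that $E\notin\V$. Then every algebra of $\V$ with an invertible Leibniz-derivation of order $n$ is nilpotent.
\end{proposition}

\begin{proof}
Let $A$ be a counterexample of least dimension. Let $d$ be the diagonalizable Leibniz-derivation given by Lemma \ref{weights}, and put $m=n-1$.

\medskip
\emph{Step 1. Consequences of minimality.}

(a) \emph{An element killed by all words of some fixed length is zero.} The elements killed by all words of length $m$ form a $d$-invariant ideal $Z$. If $Z\neq0$, then $A/Z$ is nilpotent, and hence so is $A$. Thus $Z=0$. In particular $A$ has zero annihilator, which gives (a).

(b) The spans of the elements $Wa$, with $W$ of length $k$, form a descending chain of ideals. Let $P$ be its last term. Then $P=AP+PA$. Taking $k$ divisible by $m$, we see that $d(P)\subseteq P$.

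(c) \emph{If $A\neq A^2$, then $A^n\subseteq\N(A)$, and $A^2$ does not act nilpotently on any minimal ideal $M$.} Indeed, $A^n$ is a proper $d$-invariant ideal. So it is nilpotent, and it lies in $\N(A)$ by (N). If $A^2$ acted nilpotently on $M$, then Lemma \ref{step} for $(A/A^n)\ltimes M$ would show that $A$ acts nilpotently on $M$. This contradicts (a).

\medskip
\emph{Step 2. The defect of $d$.} Put
$$\delta(x,y)=d(xy)-d(x)y-xd(y).$$
Regard a bracketed product $w$ of elements of $A$ as a tree whose vertices are its multiplications. For a vertex $v$, let $w_v$ be the result of replacing the multiplication at $v$ by $\delta$. By telescoping, $\sum_vw_v$ equals $d(w)$ minus the sum of the products obtained by applying $d$ to one factor of $w$.

A connected set $\Gamma$ of $m$ vertices describes a product of $n$ subproducts of $w$. Since $d$ satisfies the Leibniz rule on that product,
\begin{equation}\label{block}
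\sum_{v\in\Gamma}w_v=0.
\end{equation}
Consequently, if $\Gamma$ is a connected set of $m-1$ vertices, and $u,v\notin\Gamma$ are adjacent to $\Gamma$, then
\begin{equation}\label{swap}
w_u=w_v.
\end{equation}

Let $W=T_aW'$ be a word of length $m$. Apply \eqref{swap} to the lowest and the highest vertex of $W(xy)$. We find that $W\delta(x,y)$ equals $\delta(a,W'(xy))$ or $\delta(W'(xy),a)$, so it depends linearly on $xy$. By (a), $\sum x_iy_i=0$ implies $\sum\delta(x_i,y_i)=0$. Hence there is a linear map $\theta\colon A^2\to A$ with
$$\delta(x,y)=\theta(xy).$$
By (b), $\theta(P)\subseteq P$.

\medskip
\emph{Step 3. If $n\geq4$, then $\theta(P)=0$.} We claim that
\begin{equation}\label{kill}
T_zT_{z'}W\theta(p)=0\qquad\text{for all }z,z'\in A^2,\ p\in P\text{ and all words }W.
\end{equation}
By linearity and (b), we may assume that $z$ and $z'$ are products of two elements, and that $p=W'p'$ with $W'$ of length $m$. Let $W''$ be any word of length $m$, and consider the product
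$$w=W''T_zT_{z'}WW'p'.$$
The letters of this word form a path of vertices $v_j$. Number them upwards so that $v_0$ corresponds to $T_{z'}$ and $v_1$ to $T_z$, and put $c_j=w_{v_j}$. The vertex $u'$ of the product $z'$ is adjacent to $v_0$, and the vertex $u$ of the product $z$ is adjacent to $v_1$.

Apply \eqref{swap} with $\Gamma=\{v_{j-m+1},\dots,v_{j-1}\}$. This gives
$$w_{u'}=c_j\quad(1\leq j\leq m-1),\qquad w_u=c_j\quad(2\leq j\leq m).$$
Since $m\geq3$, the two ranges overlap, and so $c_1=\dots=c_m$. By \eqref{block}, these elements are zero. Also $c_{j+m}=c_j$ by \eqref{swap}, so all $c_j$ vanish. One of them is $W''T_zT_{z'}W\theta(p)$, and \eqref{kill} follows from (a).

Thus $A^2$ acts nilpotently on the ideal generated by $\theta(P)$. This ideal is zero: by (a) if $A=A^2$, and by (c) otherwise.

\medskip
\emph{Step 4. If $n=3$, then $\theta$ is nilpotent on $P$.} Here \eqref{block} gives
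\begin{equation}\label{anti}
\theta(za)=-\theta(z)a,\qquad\theta(az)=-a\theta(z)\qquad(z\in A^2,\ a\in A).
\end{equation}
Since $P\subseteq A^2$, it follows that on $P$ we have
\begin{equation}\label{antiP}
\theta T_a=-T_a\theta,\qquad L_{\theta(z)}=L_z\theta,\qquad R_{\theta(z)}=R_z\theta.
\end{equation}
Suppose that $\theta$ has an eigenvalue $\lambda\neq0$ on $P$.

First let $A=A^2$, so that $P=A$. By \eqref{anti}, the generalized eigenspaces $A^\mu$ of $\theta$ satisfy $AA^\mu+A^\mu A\subseteq A^{-\mu}$. Hence $A^\mu A^{\mu'}=0$ for $\mu\neq\mu'$. So $A^\lambda\oplus A^{-\lambda}$ is a nonzero direct summand of $A$, and therefore equals its square. It is $\mathbb Z_3$-graded with zero identity component, contrary to Proposition \ref{Z3}.

Now let $A\neq A^2$. Choose a minimal ideal $M$ inside the nonzero ideal $\{p\in P:\theta^2p=\lambda^2p\}$. Then $\theta M$ is also a minimal ideal, and $M'=M+\theta M$ is $\theta$-invariant. By (c), $A^3$ annihilates $M'$. By \eqref{anti} and \eqref{antiP}, $K=A^3+\theta(A^3)$ is an ideal that annihilates $M'$.

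For $z\in A^2$ put $z_\pm=\frac12(z\pm\lambda^{-1}\theta(z))$. By \eqref{anti}, $z_\pm A+Az_\pm\subseteq K$. On $M'$ we have $T_{z_\pm}=T_z\pi_\pm$, where $\pi_\pm$ are the projections onto the eigenspaces of $\theta$ for $\pm\lambda$. Since $T_z$ interchanges these eigenspaces, each of $z_+$ and $z_-$ acts nilpotently on $M'$. So $Fz_++M'$ and $Fz_-+M'$ are nilpotent ideals of $(A/K)\ltimes M'$. By (N), they annihilate its minimal ideal $M$. Then $z=z_++z_-$ annihilates $M$ for all $z\in A^2$, contrary to (c).

\medskip
\emph{Step 5. Reduction to a derivation.} Let
$$J=\{a\in A: Wa\in\N(A)\text{ for all words }W\}$$
be the largest ideal contained in $\N(A)$. We claim that $\delta(x,y)\in J$ for all $x,y$. Every multiplication annihilates the factors of the chain in (b). So it is enough to show that $W\delta(x,y)$ annihilates the factors of some chain of ideals from $P$ to $0$.

Let $n\geq4$. Consider $w=T_{W(xy)}W'p$, where $p\in P$ and $W'$ has length $m$. Call the path formed by the vertices of $T_{W(xy)}$ and $W'$ the spine. By Step 3, $w_v=0$ for every $v$ on the spine. Any other vertex $u$ lies in a connected set of $m$ vertices whose remaining members are closer to the spine than $u$. By \eqref{block} and induction on the distance to the spine, $w_u=0$. Taking for $u$ the vertex of $xy$, we see that $W\delta(x,y)$ annihilates $P$.

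Let $n=3$. By \eqref{anti}, $W\delta(x,y)=\pm\theta(z)$ with $z=W(xy)$. By \eqref{antiP}, the subspaces $\theta^jP$ are ideals, and $T_{\theta(z)}$ maps $\theta^jP$ into $\theta^{j+1}P$. This chain reaches $0$ by Step 4. The claim is proved.

For $a\in J$, induction on the length of $W$ now gives $d(Wa)\equiv Wd(a)\pmod J$. By Lemma \ref{inv}, $d(Wa)\in\N(A)$. Hence $Wd(a)\in\N(A)$ for all $W$, that is, $d(J)\subseteq J$. So $d$ induces a derivation of $B=A/J$, and its eigenspaces form a $\mathbb Z$-grading with $B_0=0$.

Let $M$ be a minimal ideal of $A$. It is annihilated by $J$, so $B\ltimes M\in\V$. The homogeneous elements of $B$ act nilpotently on $B\ltimes M$ by Lemma \ref{weights}. By Proposition \ref{Z}, $B$ acts nilpotently on $M$. This contradicts (a).
\end{proof}

We arrive at the main result.

\begin{Th}\label{main}
Let $\V$ be a variety of algebras or superalgebras over a field of characteristic zero. For $n\geq2$, consider the statement
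\begin{itemize}
\item[$(\mathrm M_n)$] every finite-dimensional algebra of $\V$ with an invertible Leibniz-derivation of order $n$ is nilpotent.
\end{itemize}
\begin{enumerate}
\item If $n\neq3$, then $(\mathrm M_n)$ holds if and only if $\V$ satisfies {\rm(N)}.
\item $(\mathrm M_3)$ holds if and only if $\V$ satisfies {\rm(N)} and $E\notin\V$.
\end{enumerate}
Consequently, the nilpotent finite-dimensional algebras of $\V$ are exactly those with an invertible Leibniz-derivation if and only if $\V$ satisfies {\rm(N)} and $E\notin\V$.
\end{Th}

\begin{proof}
Sufficiency follows from Lemma \ref{weights} and Proposition \ref{Z} for $n=2$, and from Proposition \ref{suff} for $n\geq3$.

If (N) fails, then some $A\in\V$ has a nilpotent ideal not contained in $\N(A)$. Lemma \ref{degen} gives a non-nilpotent $\mathbb Z$-graded $C\in\V$ with $C_0=0$. The map acting as $i$ on $C_i$ is an invertible derivation, so $(\mathrm M_n)$ fails for every $n$.

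The algebra $E$ is commutative and not nilpotent. Up to commutativity, its only nonzero products of three basis vectors are $(ee)f=e$ and $(ff)e=f$. Hence $e\mapsto e$, $f\mapsto-f$ is an invertible Leibniz-derivation of order $3$. So $(\mathrm M_3)$ implies $E\notin\V$.
\end{proof}

The condition on $E$ cannot be omitted.

\begin{proposition}
The variety generated by $E$ satisfies {\rm(N)}. So in this variety $(\mathrm M_n)$ holds for all $n\neq3$ and fails for $n=3$.
\end{proposition}

\begin{proof}
Put $U(x,y)=R_xR_y+R_yR_x$. For $x=ae+bf$ and $y=a'e+b'f$ in $E$, we have $x^2=b^2e+a^2f$, $R_x^2=ab\cdot\mathrm{id}$ and $U(x,y)=(ab'+a'b)\,\mathrm{id}$. Therefore the variety satisfies the identities
$$[U(x,y),R_z]=0,\qquad U(x^2,y^2)=U(x,y)^2-2R_x^2R_y^2.$$
Let $M$ be a minimal ideal and $I$ a nilpotent ideal of an algebra of the variety. By Schur's lemma, $U(x,y)$ acts on $M$ as a scalar $q(x,y)$. For $z\in I$, the operator $R_z^2$ is both scalar and nilpotent on $M$, so it is zero there. Hence $q(z^2,y^2)=q(z,y)^2$. Repeated squaring takes $z$ to $0$, and so $q(z,y)=0$ for all $y$. Thus $R_z$ anticommutes with all multiplications on $M$, and $R_zM$ is an ideal. It is properly contained in $M$, so it is zero.
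\end{proof}

\section{Moens' theorem for particular varieties}

We write $(x,y,z)=(xy)z-x(yz)$.

\subsection{Novikov, bicommutative and other algebras and superalgebras.}
Novikov algebras are defined by the identities $(x,y,z)=(y,x,z)$ and $(xy)z=(xz)y$. Bicommutative algebras are defined by $(xy)z=(xz)y$ and $x(yz)=y(xz)$. In an assosymmetric algebra, the associator is symmetric in its three arguments.

\begin{Th}\label{classes}
A Novikov, bicommutative, assosymmetric, alternative, Leibniz, Lie or Malcev algebra or superalgebra is nilpotent if and only if it has an invertible Leibniz-derivation.
\end{Th}

For ordinary alternative, Leibniz, Lie and Malcev algebras this is known \cite{KP1,FKO,Moens,KP}.

\begin{proof}
In $E$ we have $e^2\neq0$, $(ee)f=e$ and $(ef)e=e(ef)=e(fe)=0$. So $E$ lies in none of these varieties, and it remains to check (N). Signs play no role in the argument, so we omit those arising in the super case.

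Let $I,J$ be ideals and let $i\in I$, $j\in J$. For every $a$ we have $(i,a,j)\in IJ$.
\begin{itemize}
\item In the alternative and assosymmetric cases, $(i,j,a)$ and $(a,i,j)$ equal $\pm(i,a,j)$.
\item In the Novikov case, $(ij)a=(ia)j$ and $(a,i,j)=(i,a,j)$.
\item In the bicommutative case, $(ij)a=(ia)j$ and $a(ij)=i(aj)$.
\item In the Leibniz and Lie cases, $(ij)a=(ia)j+i(ja)$ and $a(ij)=(ai)j-(aj)i$.
\end{itemize}
In each case $IJ+JI$ is an ideal. If $I$ is nilpotent and $M$ is minimal, then $IM+MI$ is an ideal properly contained in $M$. So it is zero (compare \cite{Tow}).

In the Malcev case we use Sagle's identity \cite{Sagle}
$$(xz)(yw)=((xy)z)w+((yz)w)x+((zw)x)y+((wx)y)z.$$
Let $I$ be a nilpotent ideal and $M$ a minimal ideal of $A$. Then $M_0=\{w\in M:wI=0\}$ is nonzero. Put $Q=(M_0A)I$, and let $w\in M_0$. Taking $y,z\in I$ gives $((wx)y)z=0$, so $Q\subseteq M_0$. Taking $x\in I$ gives $((zw)x)y\in Q$, so $Q$ is an ideal. If $Q\neq0$, then $M=Q=M_0$. If $Q=0$, then $M_0$ is an ideal, and again $M=M_0$.
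\end{proof}

\subsection{Right-symmetric algebras and Jordan superalgebras.}
An algebra is right-symmetric if $(x,y,z)=(x,z,y)$. The examples below are split null extensions of an algebra with zero multiplication, as are the examples of Dorofeev \cite{Dor} and several of those of Shestakov \cite{She}.

\begin{Th}
There are a five-dimensional right-symmetric algebra and a four-dimensional Jordan superalgebra that have invertible derivations and are not nilpotent.
\end{Th}

\begin{proof}
Let $A$ have basis $x,y,v_1,v_2,v_3$ and nonzero products
$$xv_1=v_2,\quad xv_2=v_3,\quad yv_2=v_1,\quad yv_3=-v_2,\quad v_1x=v_2,\quad v_3y=-v_2.$$
Right symmetry amounts to the relations
$$R_aR_b=R_bR_a,\qquad R_bL_a=L_a(R_b-L_b)\qquad(a,b\in\{x,y\})$$
on the span of the $v_i$. In the first relation both sides are zero. In the second, both sides kill $v_1$ and $v_3$. Both send $v_2$ to $0$ if $a=b$, to $v_2$ if $(a,b)=(y,x)$, and to $-v_2$ if $(a,b)=(x,y)$. The map $x\mapsto x$, $y\mapsto-y$, $v_i\mapsto iv_i$ is an invertible derivation, while $y(xv_1)=v_1$.

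Let $J$ have a basis consisting of an even element $u$ and odd elements $x,y,v$, with nonzero products
$$ux=xu=v,\qquad vy=-yv=u.$$
The ideal $M=\langle u,v\rangle=J^2$ has zero square. So in the linearized Jordan identity $(ab,w,c)+(bc,w,a)+(ca,w,b)=0$, a term can be nonzero on basis vectors only when exactly one of $a,b,c$ lies in $M$ and the other three variables lie in $\{x,y\}$. With the signs of the super case, the identity reduces to
$$R_bR_wR_c=R_cR_wR_b\quad\text{on }M\qquad(b,w,c\in\{x,y\}).$$
This is trivial if $b=c$. Otherwise both sides vanish, as $R_x^2=R_y^2=0$ on $M$. The map $x\mapsto x$, $y\mapsto-y$, $u\mapsto u$, $v\mapsto2v$ is an invertible even derivation, while $(ux)y=u$.
\end{proof}

\subsection{Binary Lie algebras.}
An algebra is binary Lie if any two elements generate a Lie subalgebra. Every Malcev algebra is binary Lie. Here we work with left Leibniz-derivations, so that the result contains the Malcev theorem of \cite{KP}. We use the following known facts.
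\begin{itemize}
\item A binary Lie algebra in which every $L_x$ is nilpotent is nilpotent (Kuzmin \cite{Kuz1}).
\item A semisimple binary Lie algebra is a Malcev algebra (Grishkov \cite{Gri}).
\item A simple Malcev algebra is either a Lie algebra or seven-dimensional, and its form $\tr(L_xL_y)$ is nondegenerate \cite{Kuz2}.
\item In a semisimple Lie algebra $\mathfrak g$, a subspace of ad-nilpotent elements has dimension at most $\frac12(\dim\mathfrak g-\operatorname{rank}\mathfrak g)$ \cite{MR,DKK}.
\end{itemize}
The second part of the proof is a form of Lie's theorem. For solvable binary Lie algebras that theorem is studied in \cite{Gri2}; we prove directly what we need.

\begin{Th}
A binary Lie algebra is nilpotent if and only if it has an invertible left Leibniz-derivation.
\end{Th}

\begin{proof}
Let $A$ be a non-nilpotent binary Lie algebra of least dimension with an invertible left Leibniz-derivation $d$, of order $n$ say. By Lemma \ref{weights}, $A$ is the sum of two subspaces consisting of elements $a$ with $L_a$ nilpotent.

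If $A=A^2$, then $A$ has a simple quotient $S$, which is a Malcev algebra and is also a sum of two such subspaces. Each of them has dimension less than $\frac12\dim S$. In the Lie case this is the last fact above. In the seven-dimensional case it holds because the subspaces are totally isotropic. This contradiction shows that $A\neq A^2$.

The span $I$ of the left-normed products of length $n$ is then a proper $d$-invariant ideal, so it is nilpotent. Every $L_x$ is nilpotent on $A/I$. Also $\tr L_a=0$ for all $a\in A$.

The Jacobian $J$ of a binary Lie algebra satisfies $J(x,y,xy)=0$. Linearizing this in $y$ gives
\begin{equation}\label{BL}
[L_x,L_y]L_x=L_xL_{xy}-L_{x(xy)}.
\end{equation}
Multiply by $L_x^{k-1}$ and take traces. We get $\tr(L_x^kL_{xy})=\tr(L_x^{k-1}L_{x(xy)})$, and by induction on $k$,
\begin{equation}\label{trace}
\tr(L_x^kL_{xy})=0\qquad(k\geq0).
\end{equation}

Call $x$ \emph{generic} if $L_x$ has the largest possible number of distinct eigenvalues. The generic elements form a nonempty Zariski open set. By Kuzmin's theorem, $L_x$ has a nonzero eigenvalue for generic $x$. Fix such an $x$, and let $A^\lambda$ be the generalized eigenspaces of $L_x$. Put $H=A^0$ and $A'=\sum_{\lambda\neq0}A^\lambda$. Then $x\in H$, $A'\subseteq xA$ and $A'\subseteq I$. Hence $A=H+I$ and $I=(I\cap H)\oplus A'$.

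We show that $L_yA^\lambda\subseteq A^\lambda$ for $y\in H$ and $\lambda\neq0$, by induction on the least $r$ with $L_x^ry=0$. By the induction hypothesis, the right side of \eqref{BL} preserves $A^\lambda$. Since $L_xA^\lambda=A^\lambda$, so does $[L_x,L_y]$. Therefore each component $A^\lambda\to A^\mu$ of $L_y$ with $\mu\neq\lambda$ commutes with $L_x$, and so it is zero.

For $y$ in an open subset of $H$ containing $x$, the spectra of $L_y$ on the spaces $A^\lambda$ ($\lambda\ne0$) and on $A/A'$ are pairwise disjoint. As $x$ is generic, each of these spectra is a single point. On $A/A'$ this point is $0$, because $L_yy=0$. On $A^\lambda$ it is the value of the linear form $\varphi_\lambda(y)=\tr(L_y|_{A^\lambda})/\dim A^\lambda$. By density, the polynomials $p_k(y)=\tr L_y^k$, $k\geq1$, satisfy
\begin{equation}\label{pk}
p_k(y)=\sum_{\lambda\neq0}(\dim A^\lambda)\,\varphi_\lambda(y)^k\qquad\text{for all }y\in H.
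\end{equation}

Each $\varphi_\lambda$ vanishes on $I\cap H$, since $I$ acts nilpotently. So the derivative of $p_k$ at $x$ vanishes along $I\cap H$ by \eqref{pk}, and along $A'$ by \eqref{trace}. Thus it vanishes along $I$. This holds for all generic $x$, whence $p_k(a+z)=p_k(a)$ for all $a\in A$ and $z\in I$.

Extend $\varphi_\lambda$ to a linear form on $A=H+I$ vanishing on $I$. Suppose that $L_a$ is nilpotent, and write $a=h+z$ with $h\in H$ and $z\in I$. Then $p_k(h)=0$ for all $k$, so $L_h$ is nilpotent and $\varphi_\lambda(a)=\varphi_\lambda(h)=0$. Such elements $a$ span $A$, so $\varphi_\lambda=0$. But $\varphi_\lambda(x)=\lambda\neq0$, a contradiction.
\end{proof}

\subsection{Jordan, alternative and power-associative algebras.}
For these algebras a single arrangement of brackets suffices.

\begin{Th}\label{power}
Let $F$ be any field, and let $f$ be an arrangement of brackets of length $n$, where $n-1\neq0$ in $F$. Let $A$ be an $F$-algebra with an invertible $f$-Leibniz-derivation.
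\begin{enumerate}
\item If $A$ is alternative, or if $A$ is Jordan and $\operatorname{char}F\neq2$, then $A$ is nilpotent.
\item If $A$ is power-associative and $\operatorname{char}F=0$, then $A$ is a nilalgebra.
\end{enumerate}
\end{Th}

\begin{proof}
Extend scalars to $\overline F$. The inclusion \eqref{eig} holds in every characteristic. So for $x\in A_\alpha$ we have $x^{1+k(n-1)}\in A_{(1+k(n-1))\alpha}$. This space is zero for a suitable $k$. In characteristic zero take $k$ large, and in characteristic $p$ take $k$ with $p\mid1+k(n-1)$. Hence $A$ is spanned by nilpotent elements.

We use the generic trace of a unital strictly power-associative algebra \cite[Ch.~VI]{JacB}. It is a linear form, and its value at $a$ is a sum of the roots of the minimum polynomial of $a$, each taken with a positive multiplicity. In particular it vanishes on nilpotent elements.

In case (1), a non-nilpotent $A$ has a simple unital quotient. Its generic trace takes the value $1$ on a primitive idempotent, so it is not spanned by nilpotent elements. In case (2), an algebra that is not nil contains a nonzero idempotent. The generic trace of the unital hull of $A$ takes a positive integer value on this idempotent, although it vanishes on $A$.
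\end{proof}

The condition on $n$ is sharp: if $n-1=0$ in $F$, the identity map of any algebra is a Leibniz-derivation of order $n$, as noted in \cite{KP}.

\section{Appendix: Remarks and open problems}

\begin{Remark}\rm
Theorem \ref{main} requires characteristic zero. Lie algebras satisfy (N) over every field, and there are simple modular Lie algebras with invertible derivations \cite{BKK}.
\end{Remark}

\begin{Remark}\rm
The Leibniz-derivation $e\mapsto e$, $f\mapsto-f$ of $E$ has order $3$ but not order $5$, since $((ee)(ee))e=f$. So the rule that order $s+1$ implies order $t+1$ when $s\mid t$, stated in \cite{KP} for both left Leibniz-derivations and Leibniz-derivations, is valid in general only for the former. We have not used it.
\end{Remark}

\begin{Remark}\rm
In Theorems \ref{main} and \ref{classes}, Leibniz-derivations cannot be replaced by left ones. The algebra with basis $x,y$ and the single nonzero product $xy=y$ is bicommutative and not nilpotent. It satisfies $(ab)c=0$, so its identity map is a left Leibniz-derivation.
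\end{Remark}

We leave two questions open.

\medskip

{\bf Problem 1.} In which varieties does an invertible left Leibniz-derivation force right nilpotency?

\medskip

{\bf Problem 2.} What replaces (N) for varieties of $n$-ary algebras? Lemma \ref{even} is specific to binary multiplication.

\end{document}
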